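# Stationary solutions of $\Delta u=u^{-p}+f$: Hölder continuity and the rupture set without a priori regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every stationary solution of $\Delta u=u^{-p}+f$ with $f\in L^q$, $q\ge 2$, $q>n/2$, is Hölder continuous with the optimal exponent. We also prove that the rupture set $\{u=0\}$ is $(n-2)$-rectifiable for every $f\in L^2$, in all dimensions. These results settle two open problems stated by Wang and Zhang. Finally, we extend their Minkowski estimate to the optimal range of exponents $q\ge2$, up to one endpoint, with an almost optimal polynomial constant.

## 1. Introduction

Let $n\ge2$ and $p>1$, and put
$$\alpha=\frac2{p+1},\qquad m=\frac1{1-\alpha}=\frac{p+1}{p-1},\qquad q_0=\frac n{2-\alpha},\qquad q_*=\frac n{n-(n-1)\alpha}.$$
Then $q_0>n/2$, $q_*\le q_0$ and $q_*<m$.

Let $f\in L^2_{\rm loc}(\Omega)$. Following [GW, WZ], a *stationary solution* is a function $0\le u\in H^1_{\rm loc}(\Omega)$ with $u^{-p}\in L^1_{\rm loc}(\Omega)$ such that
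$$\Delta u=u^{-p}+f\quad\text{in }\mathcal D'(\Omega),\tag{1.1}$$
$$\int\Big(\frac{|\nabla u|^2}2-\frac{u^{1-p}}{p-1}\Big)\operatorname{div}Y-DY(\nabla u,\nabla u)-f\,Y\cdot\nabla u=0\quad\text{for all }Y\in C_c^\infty(\Omega;\mathbb R^n).\tag{1.2}$$
Write $\langle w\rangle_{x,r}$ for the average of $w$ over $B_r(x)$. We always use the representative $u(x)=\liminf_{r\to0}\langle u\rangle_{x,r}$, and set $Z=\{u=0\}$. The $r$-neighbourhood of a set $S$ is $B_r(S)$.

### Previous results

For weak solutions, Dupaigne, Ponce and Porretta [DPP] showed that $\dim_{\mathcal H}Z\le n-2+\alpha$. Dávila, Wang and Wei [DWW] proved a priori $C^{0,\alpha}$ estimates for positive solutions with $f=0$. They also proved $\dim_{\mathcal H}Z\le n-2$ for stationary solutions of class $C^{0,\alpha}$ with $f=0$. The strongest result known to us is the following.

**Theorem (Wang–Zhang [WZ]).** *Let $u$ be a stationary solution in $B_4$. Assume that $u\in C^{0,\alpha}_{\rm loc}$, that $f\in L^q_{\rm loc}$ with $q>q_0$, and that $\|u\|_{L^1(B_2)}+\|f\|_{L^q(B_2)}\le\Lambda$. Then $Z$ is $(n-2)$-rectifiable, and*
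$$|B_r(\{u<\varepsilon r^\alpha\}\cap B_1)|\le Cr^2\qquad(0<r<1),$$
*with $\varepsilon,C$ depending on $\Lambda,n,p,q$. If $f\in W^{j-1,\infty}$, then $D^ju\in L^{2/(j-\alpha),\infty}(B_1)$.*

Two problems are left open in [WZ].

1. Are stationary solutions Hölder continuous?
2. For suitable weak solutions of $\partial_tu=\Delta u-u^{-p}$ in the sense of [WY], is almost every time slice of the rupture set rectifiable? In [WZ] this is shown for $n=3$, $p>3$ and Hölder continuous $u$.

Related questions have recently been studied for other functionals. Restrepo [R] upgrades Hölder to Lipschitz continuity for the one-phase Bernoulli problem. Lee [L] proves Hölder continuity of Dirichlet-stationary multivalued maps. Fu, Wang, Wang and Wu [FWWW] prove small-energy regularity for the Liouville equation. These results do not cover (1.1), and we do not use them.

### New results

No continuity is assumed in any of the following statements.

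**Theorem A.** *Let $u$ be a stationary solution in $B_2$, let $0<\gamma\le\alpha$ and $\Lambda\ge1$. Suppose that $\|u\|_{L^1(B_2)}\le\Lambda$, and that $r^2\langle f^2\rangle_{x,r}^{1/2}\le\Lambda r^\gamma$ whenever $B_r(x)\subset B_2$. Then*
$$\|u\|_{C^{0,\gamma}(B_1)}\le C(n,p,\gamma)\,\Lambda .$$
*In particular, if $f\in L^q$ with $q\ge2$ and $q>n/2$, then $u\in C^{0,\gamma}_{\rm loc}$ with $\gamma=\min\{\alpha,2-n/q\}$.*

**Theorem B.** *Let $u$ be a stationary solution in $B_2$.*

*(i) For every $f\in L^2_{\rm loc}$, the set $Z$ is countably $(n-2)$-rectifiable.*

*(ii) Let $q\ge2$, $q>q_*$, $b>m$, and $\Lambda=1+\|u\|_{L^1(B_2)}+\|f\|_{L^q(B_2)}$. Then, with $C=C(n,p,q,b)$,*
$$\mathcal H^{n-2}(Z\cap B_1)\le C\Lambda^b,\qquad|\{u\le r^\alpha\}\cap B_1|\le C\Lambda^br^2\quad(0<r<1).$$

*(iii) If in addition $q>n/2$, then $|B_r(\{u\le r^\alpha\}\cap B_1)|\le C\Lambda^br^2$ for $0<r<1$.*

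**Corollary C.** *Let $u$ be a stationary solution with $f\in L^q_{\rm loc}$, $q\ge2$.*

- *If $q\ge q_0$, then $\nabla u\in L^{2/(1-\alpha),\infty}_{\rm loc}$.*
- *If $q>q_*$, then $D^2u\in L^{2/(2-\alpha),\infty}_{\rm loc}$.*
- *If $j\ge3$ and $f\in C^{j-2,\epsilon}_{\rm loc}$ for some $\epsilon\in(0,1)$, then the pointwise derivative $D^ju$ on $\{u>0\}$ lies in $L^{2/(j-\alpha),\infty}_{\rm loc}(\Omega)$.*

*The norms are bounded in terms of local norms of $u$ in $L^1$ and of $f$ in the stated space.*

**Corollary D.** *Let $0\le u\in H^1_{\rm loc}(\Omega\times(0,T))$ with $u^{-p}\in L^1_{\rm loc}$. Suppose that (1.1) and (1.2) hold with $f=\partial_tu$ for space-time test functions, as they do for every suitable weak solution. Then, for all $n\ge2$ and $p>1$, the set $\{u(\cdot,t)=0\}$ is countably $(n-2)$-rectifiable for a.e. $t$. If $p>3-4/n$, it has locally finite $\mathcal H^{n-2}$ measure for a.e. $t$.*

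Section 7 shows that the Hölder exponent and the condition $q>n/2$ are sharp. It also shows that the volume estimates fail if $2\le q<q_*$ or if $b<m$. We do not decide the endpoints $q=q_*$ and $b=m$.

We take $q\ge2$ throughout because $f\in L^2_{\rm loc}$ is part of the definition, here as in [WZ]. For $n\le3$ the statement in [WZ] formally allows constants depending on an $L^q$ norm with $q<2$. We make no claim about such constants.

### Method

The main new step is Lemma 3.1. A Weiss-type energy [W] with a very small homogeneity shows that, if $u$ is close to a large constant, then $u^{-p}$ is small in $L^1$. This yields a Harnack inequality for possibly discontinuous solutions. It also replaces the continuity assumption in the usual frequency and dimension-reduction argument (cf. [NTTV, DWW, R]).

Section 5 adapts the covering method of Naber and Valtorta [NV1, NV2], which was first applied to (1.1) in [WZ]. Section 6 uses a stopping-time argument to handle the scales at which $f$ is large.

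## 2. Basic identities

For $\kappa>0$, a *$\kappa$-solution* is defined by replacing $u^{-p},u^{1-p}$ with $\kappa u^{-p},\kappa u^{1-p}$ in (1.1) and (1.2). If $u$ is a $\kappa$-solution, then $u(x+r\,\cdot)/A$ is a $\kappa r^2A^{-p-1}$-solution with forcing $r^2f(x+r\,\cdot)/A$.

By mollification, compactly supported Lipschitz fields are admissible in (1.2). By mollification and truncation, $\zeta$ and $u\zeta$ are admissible test functions in (1.1) when $\zeta$ is Lipschitz with compact support.

Unless stated otherwise, constants depend only on $n$ and $p$. Define the following functions of $(x,r)$:
$$a=\langle u\rangle_{x,r},\qquad h=\langle u^2\rangle_{x,r}^{1/2},\qquad d=r^2\langle\kappa u^{-p}\rangle_{x,r},\qquad g=r^2\langle f^2\rangle_{x,r}^{1/2},$$
$$G(x,r)=\sum_{j\ge0}g(x,2^{-j}r)\in[0,\infty].$$
All five are divided by $A$ under the above scaling. Jensen's inequality gives
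$$d\ge\kappa r^2a^{-p}.\tag{2.1}$$
Throughout, $\phi(y)=\frac12(r^2-|y-x|^2)_+$.

**Lemma 2.1.** *For $0<\theta<1$,*
$$h(x,\theta r)+r\langle|\nabla u|^2\rangle_{x,\theta r}^{1/2}+d(x,\theta r)\le C_\theta\big(a(x,r)+g(x,r)\big).\tag{2.2}$$
*Moreover,*
$$-g\le r\partial_ra\le d+g,\qquad\text{and hence}\qquad a(x,s)\le a(x,r)+CG(x,r)\quad(s\le r).\tag{2.3}$$

*Proof.* For (2.2) take $B_r(x)=B_1$. Let $z\in H^1_0(B_1)$ solve $-\Delta z=|f|$. Then $z\ge0$, $\|z\|_{L^2}\le Cg$, and $u-z$ is subharmonic. So $0\le u\le z+C_\theta a$ on $B_{(1+\theta)/2}$, which bounds $u$ in $L^2$ there. Testing with $u\zeta^2$ for a cutoff $\zeta$ bounds $\nabla u$, since the term $\kappa u^{1-p}$ has a favourable sign. Testing with $\zeta$ bounds $d$.

For (2.3), note that $r\partial_ra=\langle(y-x)\cdot\nabla u\rangle_{x,r}=\langle\phi\,\Delta u\rangle_{x,r}$. ∎

With all averages taken over $B_r(x)$, set
$$I=\langle u\,(y-x)\cdot\nabla u\rangle,\qquad P=\langle\kappa u^{1-p}\phi\rangle,\qquad J=\langle fu\phi\rangle,$$
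$$E=\langle|\nabla u|^2\phi\rangle-\tfrac2{p-1}P,\qquad W_\beta=r^{-2\beta}(E-\beta h^2)\quad(\beta\ge0).$$
Hölder's inequality gives
$$0\le P\le(\kappa r^2)^{1/p}d^{1-1/p},\qquad|J|\le gh.\tag{2.4}$$
Testing (1.1) with $u\phi$ gives
$$\tfrac r2\partial_rh^2=I=\langle|\nabla u|^2\phi\rangle+P+J=E+mP+J,\tag{2.5}$$
and therefore
$$\tfrac r2\,\partial_r(r^{-2\beta}h^2)=W_\beta+r^{-2\beta}(mP+J).\tag{2.6}$$

For $\beta=\alpha$, the next formula is a version of those in [GW, DWW, WZ].

**Lemma 2.2.** *With $X=(y-x)\cdot\nabla u-\beta u$,*
$$r^{1+2\beta}\partial_rW_\beta\ge\langle X^2\rangle_{x,r}+2m(\beta-\alpha)P-g^2.\tag{2.7}$$

*Proof.* Let $x=0$ and $e=|\nabla u|^2-\frac2{p-1}\kappa u^{1-p}$, so that $E=\langle e\phi\rangle$. Then
$$r\partial_rE=\langle e\,(r^2-n\phi)\rangle=2E-\langle e\operatorname{div}(\phi y)\rangle .$$
Using (1.2) with $Y=\phi y$, and $m\alpha=2/(p-1)$, we get
$$r\partial_rE=2\langle(y\cdot\nabla u)^2\rangle-2m\alpha P-2\langle f\phi\,y\cdot\nabla u\rangle .$$
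Together with (2.5), this yields
$$r^{1+2\beta}\partial_rW_\beta=2\langle X^2\rangle-2\langle f\phi X\rangle+2m(\beta-\alpha)P.$$
Finally, $2|f\phi X|\le X^2+r^4f^2$. ∎

## 3. A Harnack inequality

**Lemma 3.1.** *There are $\eta,C>0$ with the following property. If $u$ is a $\kappa$-solution in $B_1$ with $\langle|u-1|\rangle_{0,1}\le\eta$, $\kappa\le\eta$ and $g(0,1)\le\eta$, then*
$$d(0,1/8)\le C\big(\kappa+g(0,1)\big).$$

*Proof.* Put $\gamma=1/(p+2)$. Write $o(1)$ for quantities that tend to $0$ uniformly as $\eta\to0$.

By (2.2), $\|u\|_{H^1(B_{3/4})}\le C$. Interpolation then gives $\|u-1\|_{L^2(B_{3/4})}=o(1)$. Take a cutoff $\zeta\ge0$ supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. Testing with $u\zeta$ gives
$$\int|\nabla u|^2\zeta\le\frac12\int(u^2-1)\Delta\zeta-\int fu\zeta=o(1).$$
So for small $\eta$ and all $y\in B_{1/8}$,
$$h(y,1/4)\ge4^{-\gamma},\qquad W_\gamma(y,1/4)\le4^{2\gamma}(o(1)-\gamma)\le-\gamma .$$
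Let $\mathcal G$ be the set of $y\in B_{1/8}$ such that $g(y,s)\le\sqrt\eta\,s$ for all $s\le1/2$. We estimate $\int\kappa u^{-p}$ separately on $\mathcal G$ and on its complement.

*The set $\mathcal G$.* Let $y\in\mathcal G$ and $s\le1/4$. By (2.3) and (2.2), $h(y,s)+d(y,s)\le C$. By (2.4),
$$P(y,s)\le C\eta^{1/p}s^{2/p},\qquad|J(y,s)|\le C\sqrt\eta\,s.$$
Since $2\gamma<\min\{1,2/p\}$, integrating (2.7) from $s$ to $1/4$ gives $W_\gamma(y,s)\le-\gamma+o(1)$. Thus for small $\eta$ the right side of (2.6), with $\beta=\gamma$, is negative on $(0,1/4]$. Hence
$$h(y,s)\ge s^\gamma\qquad(y\in\mathcal G,\ s\le1/4).$$
On the other hand, $|h(y,s)-u(y)|^2\le\langle|u-u(y)|^2\rangle_{y,s}$, so
$$\int_{B_{1/8}}|h(y,s)-u(y)|^2\,dy\le s^2\int_{B_{1/2}}|\nabla u|^2\le Cs^2 .$$
Chebyshev's inequality gives $|\mathcal G\cap\{u<s^\gamma/2\}|\le Cs^{2-2\gamma}$. In other words, $|\mathcal G\cap\{u<t\}|\le Ct^{2p+2}$ for all $t>0$. Therefore $\int_{\mathcal G}\kappa u^{-p}\le C\kappa$.

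*The complement.* Each $y\in B_{1/8}\setminus\mathcal G$ has a radius $s_y\le1/2$ with
$$s_y^{n-2}\le\frac1{\eta|B_1|}\int_{B_{s_y}(y)}f^2\le\eta .$$
For small $\eta$ this forces $n\ge3$ and $s_y<1/20$. By Vitali's lemma there are disjoint balls $B_{s_i}(y_i)$ of this kind whose fivefold dilates cover $B_{1/8}\setminus\mathcal G$. They satisfy $\sum s_i^{n-2}\le\eta^{-1}g(0,1)^2$.

Take cutoffs $0\le\chi_i\le1$ equal to $1$ on $B_{5s_i}(y_i)$, supported in $B_{10s_i}(y_i)$, with $|\nabla\chi_i|\le1/s_i$. For $\chi=\max_{i\le l}\chi_i$ we have $\|\nabla\chi\|_{L^2}^2\le C\sum s_i^{n-2}$. Hence
$$\int\kappa u^{-p}\chi=-\int\nabla u\cdot\nabla\chi-\int f\chi\le C\eta^{-1/2}g(0,1).$$
Fix $\eta$ and let $l\to\infty$. ∎

**Proposition 3.2.** *If $u$ is a $\kappa$-solution and $B_r(x)\Subset\Omega$, then*
$$a(x,r)\le2u(x)+C\big(d(x,r)+G(x,r)\big).\tag{3.1}$$

*Proof.* We omit $x$ from the notation. We first find $\varepsilon,C_1>0$ and a dyadic $\rho<1$ such that
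$$d(r)+g(r)\le\varepsilon a(r)\quad\Longrightarrow\quad d(\rho r)\le\tfrac12d(r)+C_1g(r).\tag{3.2}$$
Scale so that $x=0$, $r=1$ and $a(1)=1$. Then $\kappa\le d(1)\le\varepsilon$ by (2.1).

The Newtonian potential $z$ of $1_{B_1}\Delta u$ has $\|z\|_{L^1(B_1)}\le C\varepsilon$. The harmonic function $w=u-z$ therefore satisfies $|w(0)-1|\le C\varepsilon$ and $|\nabla w|\le C$ on $B_{1/2}$. So for dyadic $\theta\le1/2$,
$$\langle|u-1|\rangle_{0,\theta}\le C\theta+C\theta^{-n}\varepsilon .$$
If first $\theta$ and then $\varepsilon$ are small, Lemma 3.1 applies to $u(\theta\,\cdot)$. It gives
$$d(\theta/8)\le C\big(\theta^2\kappa+g(\theta)\big)\le\tfrac12d(1)+C_1g(1).$$
This is (3.2) with $\rho=\theta/8$.

Now suppose that $d(r)+G(r)\le\varepsilon'a(r)$, where $\varepsilon'\le\varepsilon$ is to be chosen, and put $r_i=\rho^ir$. Assume that the hypothesis of (3.2) holds at $r_0,\dots,r_{i-1}$. Then
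$$\sum_{l\le i}\big(d(r_l)+g(r_l)\big)\le C\big(d(r)+G(r)\big)\le C\varepsilon'a(r).$$
By (2.3), $a(s)\ge(1-C\varepsilon')a(r)$ for $r_{i+1}\le s\le r$. For small $\varepsilon'$ this gives $a(s)\ge a(r)/2$, and the hypothesis of (3.2) holds at $r_i$. By induction, $u(x)\ge a(r)/2$.

If instead $d(r)+G(r)>\varepsilon'a(r)$, then (3.1) is trivial. ∎

## 4. A frequency gap and the proof of Theorem A

Let $\mathcal L(\Omega)$ be the class of functions $v$ with the following property. On every open $\Omega'\Subset\Omega$, $v$ is the $L^2(\Omega')$ limit of $\kappa_j$-solutions $u_j$ with $\kappa_j\to0$ and $\|f_j\|_{L^2(\Omega')}\to0$. This class is preserved by the scalings of Section 2 and by $L^2_{\rm loc}$ limits on exhausting domains.

By (2.2), $u_j\rightharpoonup v$ in $H^1_{\rm loc}$, and $v$ satisfies $r\langle|\nabla v|^2\rangle_{x,r/2}^{1/2}\le Ch(x,r)$. By (2.4), $P_j\to0$ and $J_j\to0$.

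For $v\in\mathcal L(\Omega)$ we *define*
$$W_\beta=r^{-2\beta}(I-\beta h^2)=\tfrac r2\partial_r(r^{-2\beta}h^2).$$
By (2.5), this is the limit of the energies $W_\beta$ of the $u_j$. Strong $H^1$ convergence is not needed, because $I$ is linear in the gradient. Lower semicontinuity in (2.5) and (2.7) gives
$$I\ge\langle|\nabla v|^2\phi\rangle,\qquad W_\beta(x,R)-W_\beta(x,s)\ge\int_s^R\big\langle((y-x)\cdot\nabla v-\beta v)^2\big\rangle_{x,r}\frac{dr}{r^{1+2\beta}}.\tag{4.1}$$

Where $h>0$, put $N=I/h^2=r\partial_r\log h\ge0$. Suppose that $B_R(x)\Subset\Omega$ and $h(x,R)>0$, and take $\beta=N(x,R)$. By (4.1), $W_\beta\le0$ on $(0,R]$. Hence $h>0$ and $N\le N(x,R)$ on $(0,R]$. So $N$ is nondecreasing in $r$, and $N(x,0+)$ exists.

**Proposition 4.1.** *Let $v\in\mathcal L(\Omega)$ and $h(x,R)>0$. If $N(x,0+)<1$, then $v$ is harmonic near $x$.*

*Proof.* Put $\beta=N(x,0+)$ and $v_r=v(x+r\,\cdot)/h(x,r)$. Then $h_{v_r}(0,t)\to t^\beta$ as $r\to0$, for every $t>0$. So a subsequence converges in $L^2_{\rm loc}$, and weakly in $H^1_{\rm loc}$, to some $w\in\mathcal L(\mathbb R^n)$ with $h_w(0,t)=t^\beta$. For this blow-up, $W_\beta(0,\cdot)\equiv0$. By (4.1), $w$ is homogeneous of degree $\beta$.

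*The case $\beta=0$.* Then $I\equiv0$ for $w$ at the origin, so $w\equiv1$ by (4.1). Hence $\langle|v_r-1|\rangle_{0,1}<\eta$ for some $r$. Apply Lemma 3.1 to the solutions approximating $v_r$. It shows that their Laplacians tend to $0$ in $L^1(B_{1/8})$. So $v$ is harmonic near $x$.

*The case $0<\beta<1$ does not occur.* Suppose it does. Among all nonzero $w\in\mathcal L(\mathbb R^n)$ that are homogeneous of some degree $\beta\in(0,1)$, choose one that is invariant under a subspace $V$ of the largest possible dimension. Clearly $V\ne\mathbb R^n$.

Let $y\notin V$. Since $0<h_w(y,R)\le C_wR^\beta$ for large $R$, we have $N_w(y,0+)\le\beta$. The rescalings $w_r$ of $w$ at $y$ satisfy $(y+rz)\cdot\nabla w_r(z)=r\beta w_r(z)$. So a blow-up at $y$ is invariant under $V\oplus\mathbb Ry$. By maximality, $N_w(y,0+)=0$. By the first case, $w$ is harmonic outside $V$.

View $w$ as a function on $V^\perp\cong\mathbb R^l$. Its spherical mean $c|z|^\beta$ has $c>0$ and is harmonic on $\mathbb R^l\setminus\{0\}$. Thus $\beta(\beta+l-2)=0$, which is impossible for $0<\beta<1$. ∎

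From now on, $u$ is a stationary solution, so $\kappa=1$.

**Proposition 4.2.** *Let $\alpha\le\beta<1$, $B_R(x)\Subset\Omega$ and $r=2^{-i}R$. Then*
$$h(x,r)\le C_\beta\Big(u(x)+r^\alpha+(r/R)^\beta h(x,R)+\max_t\,(r/t)^\beta G(x,t)\Big),\tag{4.2}$$
*where $t$ ranges over $r,2r,4r,\dots,R$.*

*Proof.* We claim that for $t\le R$,
$$h(x,t/2)\ge2^{-\beta}h(x,t)\quad\Longrightarrow\quad h(x,t)\le C_\beta\big(u(x)+t^\alpha+G(x,t)\big).\tag{4.3}$$
Suppose not. Rescale a sequence of counterexamples as $u(x+t\,\cdot)/h(x,t)$. This gives $\kappa_j$-solutions $u_j$ with
$$h_j(0,1)=1,\qquad h_j(0,1/2)\ge2^{-\beta},\qquad u_j(0)+G_j(0,1)\to0,$$
and with $\kappa_j=(t^\alpha/h(x,t))^{p+1}\to0$.

By (2.2), a subsequence converges to some $v\in\mathcal L(B_1)$. It satisfies $h_v(0,1/2)\ge2^{-\beta}$ and $h_v(0,1)\le1$, so $N_v(0,0+)\le\beta$. By Proposition 4.1, $v$ is harmonic in some ball $B_{2\theta}$, with $\theta$ dyadic.

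For a cutoff $\zeta$ supported in this ball,
$$\int\kappa_ju_j^{-p}\zeta=\int(u_j\Delta\zeta-f_j\zeta)\to0.$$
So $d_j(0,\theta)\to0$. By (3.1), $a_j(0,\theta)\to0$. This contradicts $h_v(0,\theta)>0$ and proves (4.3).

If the hypothesis of (4.3) fails for all $t\in\{2r,\dots,R\}$, then $h(x,r)\le(r/R)^\beta h(x,R)$. Otherwise let $t$ be the smallest of these radii at which it holds. Then
$$h(x,r)\le(2r/t)^\beta h(x,t/2)\le C(r/t)^\beta h(x,t).$$
Now apply (4.3) and use $(r/t)^\beta t^\alpha\le r^\alpha$. ∎

**Proof of Theorem A.** Constants may depend on $\gamma$. For $x\in B_{3/2}$ and $t\le1/2$ we have $G(x,t)\le C\Lambda t^\gamma$. Lemma 2.1 gives $u(x)+h(x,1/4)\le C\Lambda$. So (4.2) with $\beta=\alpha$ gives
$$h(x,r)\le C\big(u(x)+\Lambda r^\gamma\big)\qquad(r\le1/4).$$
If $y\in B_{3/2}$ and $r=|x-y|\le1/8$, then (2.3) gives $u(y)\le Ch(x,2r)+C\Lambda r^\gamma$. Hence
$$u(y)\le C_1\big(u(x)+\Lambda|x-y|^\gamma\big)\qquad\text{for all }x,y\in B_{3/2}.\tag{4.4}$$

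Let $x,y\in B_1$. Define $R\ge0$ by $u(x)=C_2\Lambda R^\gamma$, where $C_2\ge2C_1$ is so large that always $R\le1/4$. If $|x-y|\ge R/2$, then (4.4) shows that both $u(x)$ and $u(y)$ are at most $C\Lambda|x-y|^\gamma$.

Otherwise $R>0$. Using (4.4) in both directions, we find that
$$v=\frac{u(x+R\,\cdot)}{\Lambda R^\gamma}\quad\text{satisfies}\quad1\le v\le C\ \text{ in }B_1.\tag{4.5}$$
This function is a $\kappa$-solution with $\kappa=R^{2-\gamma(p+1)}\Lambda^{-p-1}\le1$. Thus $s^2\langle|\Delta v|^2\rangle_{z,s}^{1/2}\le Cs^\gamma$ for all $B_s(z)\subset B_1$. The Morrey estimate for the Poisson equation gives $[v]_{C^{0,\gamma}(B_{1/2})}\le C$.

In both cases, $|u(x)-u(y)|\le C\Lambda|x-y|^\gamma$. ∎

## 5. Covering points of natural growth

Let $k=n-2$, and let $\mathcal N(S,r)$ be the least number of balls of radius $r$ needed to cover $S$.

**Proposition 5.1.** *Let $K\ge1$, $\sigma>0$ and $0\le r<1$. Let $S$ be a subset of a unit cube such that every $x\in S$ satisfies $B_1(x)\subset\Omega$ and*
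$$h(x,t)\le Kt^\alpha,\qquad g(x,t)\le Kt^{\alpha+\sigma}\qquad(r<t\le1).\tag{5.1}$$
*If $r>0$, then $\mathcal N(S,r)\le C(n,p,K,\sigma)\,r^{-k}$. If $r=0$, then $S$ is countably $k$-rectifiable.*

We may assume $n\ge3$. Indeed, for $n=2$ the first assertion follows by adding a dummy variable and considering $S\times[0,1]$, and it implies that $S$ is finite when $r=0$. The hypotheses pass to the closure, so we take $S$ compact. In this section, constants may depend on $K$ and $\sigma$.

For a finite measure $\nu$, let
$$\mathsf D_\nu(x,t)=\inf_\Pi\ t^{-k-2}\int_{B_t(x)}\operatorname{dist}(y,\Pi)^2\,d\nu(y),$$
where $\Pi$ ranges over affine $k$-planes. We use two known theorems.

**Discrete Reifenberg theorem** [NV1, Theorem 3.4]. *There are $\delta_0,C_0>0$, depending only on $n$, with the following property. Let $B_{s_j}(x_j)$ be finitely many disjoint balls with $x_j\in B_s(z)$ and $s_j\le s$, and let $\nu=\sum s_j^k\delta_{x_j}$. Suppose that*
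$$\int_{B_\varrho(x)}\int_0^\varrho\mathsf D_\nu(y,t)\,\frac{dt}t\,d\nu(y)\le\delta_0\varrho^k\quad\text{for all }x\text{ and all }\varrho\le2s.$$
*Then $\sum s_j^k\le C_0s^k$.*

**Rectifiability criterion** [AT, Corollary 1.3]. *Let $S$ be $\mathcal H^k$-measurable with $\mathcal H^k(S)<\infty$, and let $\nu=\mathcal H^k|_S$. If $\int_0^1\mathsf D_\nu(x,t)\,dt/t<\infty$ for $\nu$-a.e. $x$, then $S$ is $k$-rectifiable.*

Put
$$\Phi(x,t)=W_\alpha(x,t)+\frac{K^2t^{2\sigma}}{2\sigma},\qquad X_x(z)=(z-x)\cdot\nabla u(z)-\alpha u(z).$$
By (2.2), (2.4) and (2.7), there is a constant $L_0$ such that
$$|\Phi(x,t)|\le L_0,\qquad t\partial_t\Phi(x,t)\ge t^{-2\alpha}\langle X_x^2\rangle_{x,t}\qquad(x\in S,\ r<t\le1/2).\tag{5.2}$$
Write $\omega(x,t)=\Phi(x,4t)-\Phi(x,2t)$.

**Blow-up limits.** Let $u_j,S_j,r_j$ be as in Proposition 5.1, and let $x_j\in S_j$, $t_j\to0$ and $r_j/t_j\to0$. The functions $U_j=t_j^{-\alpha}u_j(x_j+t_j\,\cdot)$ have forcing terms tending to $0$ in $L^2_{\rm loc}(\mathbb R^n)$. By (2.2), a subsequence converges to some $U$ weakly in $H^1_{\rm loc}$, in $L^2_{\rm loc}$ and almost everywhere. Using Fatou's lemma, we get
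$$U\ge0,\qquad\Delta U\ge0,\qquad U^{-p}\in L^1_{\rm loc},\qquad h_U(0,t)\le Kt^\alpha\quad(t>0).\tag{5.3}$$
The functions $U_j^{1-p}$ are bounded in $L^{p/(p-1)}_{\rm loc}$, so they converge to $U^{1-p}$ in $L^1_{\rm loc}$. Hence, by (2.5), whenever $y_j\to y$,
$$\Phi_j(x_j+t_jy_j,\,t_jt)\to t^{-2\alpha}\big(I_U-mP_U-\alpha h_U^2\big)(y,t).\tag{5.4}$$

**Lemma 5.2.** *There is $\delta_1\in(0,1/80)$ such that, for $x\in S$, $r/\delta_1\le t\le\delta_1$, and every finite measure $\nu$ on $S$,*
$$\mathsf D_\nu(x,t)\le Ct^{-k}\int_{B_t(x)}\omega(y,t)\,d\nu(y).$$

*Proof.* Consider the quadratic form $\mathfrak q(\xi)=t^{2-n-2\alpha}\int_{B_t(x)}(\xi\cdot\nabla u)^2$. We claim that for small $\delta_1$ its two largest eigenvalues are at least $\delta_1$.

If not, some blow-up limit $U$ depends in $B_1$ on only one coordinate $z_1$. By (5.3), $U$ is convex in $z_1$ and $U(0)=0$. So $U\le C|z_1|$ near $0$, which contradicts $U^{-p}\in L^1_{\rm loc}$.

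Hence $\mathfrak q(\xi)\ge\delta_1\operatorname{dist}(\xi,V)^2$ for some $k$-dimensional subspace $V$. Assume $\nu(B_t(x))>0$, and let $\bar y$ be the barycentre of $\nu|_{B_t(x)}$. The map $y\mapsto X_y\in L^2(B_t(x))$ is affine, so its mean is $X_{\bar y}$. Also $X_y-X_{\bar y}=(\bar y-y)\cdot\nabla u$. A variance is at most the second moment, so
$$\int_{B_t(x)}\mathfrak q(y-\bar y)\,d\nu\le t^{2-n-2\alpha}\int_{B_t(x)}\|X_y\|^2_{L^2(B_t(x))}\,d\nu\le Ct^2\int_{B_t(x)}\omega(y,t)\,d\nu .$$
The last step uses (5.2) and $B_t(x)\subset B_{2t}(y)$. Take $\Pi=\bar y+V$. ∎

**Lemma 5.3.** *There is $\eta_1>0$ with the following property. Let $R\le\delta_1/2$. Let $B_{s_j}(x_j)$ be finitely many disjoint balls with $x_j\in S\cap B_R(z_0)$, $r/\delta_1\le s_j\le R$ and $\Phi(x_j,8R)-\Phi(x_j,s_j)\le\eta_1$. Then $\sum s_j^k\le C_0R^k$.*

*Proof.* Let $\mu_s=\sum_{s_j\le s}s_j^k\delta_{x_j}$. We show that $\mu_s(B_s(z))\le C_0s^k$ for all $z$ and all $s\le R$. This is trivial for $s<\min s_j$.

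Suppose it holds for all radii up to $s/2$. Cover $B_t(z)$ by balls of radius $t/8$, and use disjointness to count the $j$ with $t/8<s_j\le t$. This gives
$$\mu_t(B_t(z))\le C(n)t^k\qquad\text{for all }z\text{ and all }t\le4s.\tag{5.5}$$

Let $\nu=\mu_s|_{B_s(z)}$ and $t\le\varrho\le2s$. If $\mathsf D_\nu(x_i,t)\ne0$, then $B_t(x_i)$ contains a second centre. By disjointness, every centre $x_j$ in this ball, including $x_i$, then has $s_j\le t$. So Lemma 5.2, Fubini's theorem and (5.5) give
$$\int_{B_\varrho(x)}\mathsf D_\nu(\cdot,t)\,d\nu\le Ct^{-k}\int_{B_{2\varrho}(x)}\mu_t(B_t(y))\,\omega(y,t)\,d\mu_t(y)\le C\int_{B_{2\varrho}(x)}\omega(y,t)\,d\mu_t(y).$$
By the monotonicity of $\Phi$, we have $\int_{s_j}^\varrho\omega(x_j,t)\,dt/t\le\eta_1$ whenever $s_j\le\varrho$. Integrating the last display against $dt/t$ over $(0,\varrho)$ therefore gives at most $C\eta_1\mu_\varrho(B_{2\varrho}(x))\le C\eta_1\varrho^k$.

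For small $\eta_1$, the discrete Reifenberg theorem completes the induction. ∎

**Lemma 5.4.** *For every $\rho\in(0,1/40]$ there is a positive $\delta\le\frac12\min\{\delta_1,\eta_1\}$ with the following property. Let $x\in S$, $r/\delta\le s\le\delta$, and $y_0,\dots,y_k\in S\cap B_{5s}(x)$. Suppose that each $y_i$ with $i\ge1$ is at distance at least $\rho s$ from the affine span of $y_0,\dots,y_{i-1}$. Suppose also that $\Phi(y_i,40s)-\Phi(y_i,s)\le\delta$ for all $i$. Then*
$$\Phi(x,\rho s)\ge\Phi(y_0,s)-\eta_1/2 .$$

*Proof.* Suppose not, and blow up counterexamples with $\delta\to0$ at the points $x$ and scales $s$. We obtain a limit $U$ and points $y_0,\dots,y_k\in\overline B_5$ spanning a $k$-plane $\Pi$.

By (5.2), $(z-y_i)\cdot\nabla U=\alpha U$ in $B_{15}$ for each $i$. Hence $U=\varrho^\alpha w(\theta)$ in $B_{15}$, where $(\varrho,\theta)$ are polar coordinates normal to $\Pi$. Since $\Delta U\ge0$, we have $w''+\alpha^2w\ge0$ on the circle. So $w''$ is a finite measure and $w$ is Lipschitz. Since $U^{-p}\in L^1_{\rm loc}$, the function $w$ has no zeros. The last property in (5.3) then forces $0\in\Pi$.

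For $y\in\Pi\cap\overline B_5$ and $t\le1$, the right side of (5.4) equals $-mt^{-2\alpha}P_U(y,t)$, which does not depend on $y$ or $t$. Thus $\Phi(x,\rho s)-\Phi(y_0,s)\to0$ along the sequence, a contradiction. ∎

**Proof of Proposition 5.1.** First let $r>0$. We will choose $\rho=\rho(n)\le1/40$ below. Take $\delta$ from Lemma 5.4.

Call $s$ *admissible* if $s$ is an integer power of $\rho$ and $r/\delta\le s\le\delta$. If there is no admissible scale, then $r\ge\rho\delta^2$ and the claim is trivial. Otherwise let $s_0$ be the smallest admissible scale, and set
$$S(z,R,L)=\{x\in S\cap B_R(z):\Phi(x,40R)\le L\},$$
$$M(L)=\sup\big\{(s_0/R)^k\,\mathcal N(S(z,R,L),s_0):z\in\mathbb R^n,\ R\text{ admissible}\big\}.$$
Then $M(L)$ is finite, and $M(L)=0$ for $L<-L_0$. We prove that
$$M(L)\le C(n)\big(1+\rho M(L)+\rho^{-2}M(L-\delta)\big).\tag{5.6}$$

Fix $S'=S(z,R,L)$. For $x\in S'$ and admissible $s\in(s_0,R]$, put
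$$F(x,s)=\{y\in S'\cap B_{5s}(x):\Phi(y,40\rho s)>L-\delta\}.$$
Let $s(x)$ be the largest such $s$ for which $F(x,s)$ lies in the $\rho s$-neighbourhood of an affine $(k-1)$-plane. If there is none, put $s(x)=s_0$.

Suppose that $s(x)<R$, and let $s=s(x)/\rho$. Then $F(x,s)$ contains points $y_0,\dots,y_k$ that are independent as in Lemma 5.4. They satisfy $L-\delta<\Phi(y_i,s)\le\Phi(y_i,40s)\le L$. So Lemma 5.4 gives
$$\Phi(x,s(x))\ge L-\eta_1\ge\Phi(x,8R)-\eta_1 .$$

By Vitali's lemma there are disjoint balls $B_{s_j}(x_j)$, with $x_j\in S'$ and $s_j=s(x_j)$, whose fivefold dilates cover $S'$. At most $C(n)$ of them have $s_j=R$, and Lemma 5.3 applies to the others. Hence $\sum s_j^k\le C(n)R^k$.

If $s_j=s_0$, then $B_{5s_j}(x_j)$ is covered by $C(n)$ balls of radius $s_0$. If $s_j>s_0$, then:

- $F(x_j,s_j)$ is covered by $C(n)\rho^{1-k}$ sets of the form $S(z',\rho s_j,L)$;
- the rest of $S'\cap B_{5s_j}(x_j)$ is covered by $C(n)\rho^{-n}$ sets of the form $S(z',\rho s_j,L-\delta)$.

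Summing over $j$ gives (5.6).

Choose $\rho$ so that $C(n)\rho\le1/2$ in (5.6). Then $M(L)\le C(1+M(L-\delta))$, and finitely many iterations give $M(L_0)\le C$. The largest admissible scale is at least $\rho\delta$, and $r\le s_0\le r/(\rho\delta)$. Hence $\mathcal N(S,r)\le Cr^{-k}$.

Now let $r=0$ and $\nu=\mathcal H^k|_S$. The first part, applied after rescaling, gives $\nu(B_t(z))\le Ct^k$ for $t\le1$. By Lemma 5.2, Fubini's theorem and (5.2),
$$\int\!\!\int_0^{\delta_1}\mathsf D_\nu(x,t)\,\frac{dt}t\,d\nu(x)\le C\int\!\!\int_0^{\delta_1}\omega(y,t)\,\frac{dt}t\,d\nu(y)\le CL_0\,\nu(S)<\infty .$$
The rectifiability criterion applies. ∎

## 6. Proof of Theorem B and the corollaries

### Part (i)

The set
$$\Sigma=\Big\{x:\limsup_{t\to0}t^{2-n}\int_{B_t(x)}f^2>0\Big\}$$
has $\mathcal H^{n-2}(\Sigma)=0$, because $f^2\in L^1_{\rm loc}$ [EG, §2.4.3]. For $x\notin\Sigma$ we have $g(x,t)=o(t)$, and so $G(x,t)=o(t)$. If also $u(x)=0$, then (4.2) with $\beta=\alpha$ gives $h(x,t)=O(t^\alpha)$.

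Thus $Z\setminus\Sigma$ is a countable union of sets that, after rescaling, satisfy (5.1) with $r=0$ and $\sigma=1-\alpha$. Proposition 5.1 proves (i).

### The main count

It suffices to prove (ii) and (iii) for $b$ close to $m$ and for dyadic $r\le1/4$. Constants now depend on $n,p,q,b$, but not on $\Lambda$. Put
$$S_r=\{x\in B_1:u(x)\le r^\alpha,\ G(x,r)\le r^\alpha\}.$$
We prove that
$$\mathcal N(S_r,r)\le C\Lambda^br^{2-n}.\tag{6.1}$$

*Step 1: weights.* Set $\beta=\alpha b/(b-1)\in(\alpha,1)$ and $\tau=\beta-\alpha$, so that $b=1+\alpha/\tau$. Consider the exponent
$$\vartheta=n-2+b\Big(2-\alpha-\sigma-\frac n{\min\{q,b\}}\Big).$$
At $b=m$ and $\sigma=0$ it equals $m\big(n/q_*-n/\min\{q,m\}\big)>0$. So we may fix $b>m$ close to $m$ and $\sigma>0$ with $\vartheta>0$.

Extend $f$ by zero outside $B_2$. For a dyadic cube $T$ that meets $B_1$ and has side $t=\ell(T)\le1/4$, set
$$A_T=t^{2-\alpha-\sigma-n/q}\|f\|_{L^q(3T)}\quad\text{if }t<1/4,\qquad A_T=\Lambda\quad\text{if }t=1/4 .$$
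Then $g(x,t)\le Ct^{\alpha+\sigma}A_T$ for $x\in T\cap B_1$. By bounded overlap of the cubes $3T$, and Hölder's inequality when $b<q$, we have $\sum_{\ell(T)=t}t^{n-2}A_T^b\le C\Lambda^bt^\vartheta$. Hence
$$\sum_T\ell(T)^{n-2}A_T^b\le C\Lambda^b.\tag{6.2}$$

*Step 2: stopping scales.* Let $T(x,t)$ be the dyadic cube of side $t$ containing $x$. For dyadic $s\le1/4$ put
$$\lambda(x,s)=\max\{t^{-\tau}A_{T(x,t)}:t\text{ dyadic},\ s\le t\le1/4\}.$$
For $x\in S_r$, let $s=s(x)$ be the smallest dyadic number in $[r,1/4]$ with $s^\tau\lambda(x,s)\ge1$. It exists because $\Lambda\ge1$. Write $\lambda=\lambda(x,s)$, and note that $\lambda\ge\Lambda$.

For dyadic $t\in[r,s)$ we have $A_{T(x,t)}<1$. For dyadic $t\in[s,1/4]$ we have $A_{T(x,t)}\le\lambda t^\tau$. So for all dyadic $t\in[r,1/4]$,
$$g(x,t)\le Ct^\sigma(t^\alpha+\lambda t^\beta),\qquad G(x,t)+h(x,t)\le C(t^\alpha+\lambda t^\beta).\tag{6.3}$$
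The bound on $G$ follows by summation from the bound on $g$ and from $G(x,r)\le r^\alpha$. The bound on $h$ then follows from (4.2), since $h(x,1/4)\le C\Lambda$.

If $s>r$, then minimality of $s$ gives $\lambda s^\tau\le2$. So (6.3) yields
$$G(x,t)+h(x,t)\le Ct^\alpha,\qquad g(x,t)\le Ct^{\alpha+\sigma}\qquad(r\le t\le s).$$
Let $Q$ be a dyadic cube of side $s$. By Proposition 5.1, applied to $s^{-\alpha}u(s\,\cdot)$, the set $\{x\in S_r\cap Q:s(x)=s\}$ is covered by $C(s/r)^{n-2}$ balls of radius $r$. This is also trivially true when $s=r$. With $\mathcal Q=\{T(x,s(x)):x\in S_r\}$, we obtain
$$r^{n-2}\mathcal N(S_r,r)\le C\sum_{Q\in\mathcal Q}\ell(Q)^{n-2}.\tag{6.4}$$

*Step 3: counting the stopping cubes.* For each $Q\in\mathcal Q$ fix $x\in S_r$ with $Q=T(x,s)$ and $s=s(x)$. Whether $s>r$ or $s=r$, we have $u(x)+G(x,s)\le Cs^\alpha$. If $d(x,s)\le s^\alpha$, then (3.1) gives $a(x,s)\le Cs^\alpha$, and (2.1) gives $d(x,s)\ge cs^\alpha$. So in all cases
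$$\int_{3Q\cap B_{3/2}}u^{-p}\ge cs^{n-2+\alpha}.\tag{6.5}$$

Assign to $Q$ a cube $T=T(x,t)\supset Q$ at which the maximum defining $\lambda$ is attained. Then
$$A_T=\lambda t^\tau\ge(t/s)^\tau\ge1,\qquad\int_{3T\cap B_{3/2}}u^{-p}\le Ct^{n-2+\alpha}A_T.\tag{6.6}$$
To see the integral bound, note that $3T\subset B_{2nt}(x)$. If $8nt\le1/4$, apply (2.2) and (6.3) at a dyadic radius in $[4nt,8nt]$. Otherwise $t>1/(32n)$, and we use $\int_{B_{3/2}}u^{-p}\le C\Lambda\le C\lambda$.

By (6.5), (6.6) and bounded overlap, at most $C(t/s)^{n-2+\alpha}A_T$ cubes of side $s$ are assigned to a given $T$. None is assigned unless $t/s\le A_T^{1/\tau}$. Summing over dyadic $s$ gives
$$\sum_{Q\text{ assigned to }T}\ell(Q)^{n-2}\le Ct^{n-2}A_T^{1+\alpha/\tau}=Ct^{n-2}A_T^b .$$
Together with (6.2) and (6.4), this proves (6.1).

### Parts (ii) and (iii)

Every point of $(Z\cap B_1)\setminus\Sigma$ lies in $S_r$ for all small dyadic $r$. The sets $\bigcap_{j\ge i}S_{2^{-j}}$ increase with $i$, and by (6.1) each has $\mathcal H^{n-2}$ measure at most $C\Lambda^b$. This gives the bound on $\mathcal H^{n-2}(Z\cap B_1)$.

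Next, $\{u\le r^\alpha\}\cap B_1\subset S_r\cup Y_r$, where $Y_r=\{x\in B_1:G(x,r)>r^\alpha\}$. By (6.1), $|B_r(S_r)|\le C\Lambda^br^2$.

Fubini's theorem gives $\|g(\cdot,t)\|_{L^2(B_1)}\le C\Lambda t^2$, so $\|G(\cdot,r)\|_{L^2(B_1)}\le C\Lambda r^2$. Since $2/(2-\alpha)\le\min\{2,m\}$,
$$|Y_r|\le C\min\{1,(\Lambda r^{2-\alpha})^2\}\le C(\Lambda r^{2-\alpha})^{2/(2-\alpha)}\le C\Lambda^br^2 .$$
This proves (ii).

If $q>n/2$, then $G(x,r)\le Cr^{2-n/q}\|f\|_{L^q(B_r(x))}$. So an $r$-separated subset of $Y_r$ has at most
$$Cr^{-n}\min\{1,(\Lambda r^{2-\alpha})^q\}\le C\Lambda^br^{2-n}$$
points. Hence $|B_r(Y_r)|\le C\Lambda^br^2$, which proves (iii). ∎

### Proof of Corollary C

We work in $B_2$. By covering and scaling, Theorems A and B also hold with $B_{3/2}$ in place of $B_1$.

Let $q>q_*$ and $l=2/(2-\alpha)\in(1,2)$. Since $\alpha p=2-\alpha$, Theorem B(ii) says that $u^{-p}\in L^{l,\infty}(B_{3/2})$. Hence $F=1_{B_{3/2}}\Delta u\in L^{l,\infty}$. The Calderón–Zygmund estimate and interpolation give $D^2u\in L^{l,\infty}(B_1)$.

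If $q\ge\max\{2,q_0\}$, then $q>q_*$, and $u\in C^{0,\alpha}$ by Theorem A. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a.e. $x\in B_1$ and all $s\le1/4$, the Green representation gives
$$|\nabla u(x)|\le Cs^{-1}\operatorname{osc}_{B_s(x)}u+Cs\,\mathcal MF(x).$$
So, for a suitable $C$,
$$|B_1\cap\{|\nabla u|>Cs^{\alpha-1}\}|\le|\{\mathcal MF>s^{\alpha-2}\}|\le Cs^2.$$
Thus $\nabla u\in L^{2/(1-\alpha),\infty}(B_1)$.

If $f\in C^{j-2,\epsilon}$, apply Schauder estimates to the function $v$ in (4.5), with $\gamma=\alpha$. This gives $|D^ju|\le Cu^{1-j/\alpha}$ on $B_1\cap\{u>0\}$. Now apply Theorem B(ii). ∎

### Proof of Corollary D

Use test functions and fields of product form, with spatial factors in a countable dense family. This shows that for a.e. $t$, the slice $u(\cdot,t)$ is a stationary solution with $f=\partial_tu(\cdot,t)\in L^2_{\rm loc}$. Apply Theorem B with $q=2$, noting that $q_*<2$ exactly when $p>3-4/n$. ∎

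## 7. Sharpness

If $0\le u\in H^2_{\rm loc}$ and $u^{-p}\in L^2_{\rm loc}$, then $u$ is a stationary solution with $f=\Delta u-u^{-p}$. Indeed, $u^{1-p}\in W^{1,1}_{\rm loc}$, and (1.2) follows by multiplying (1.1) by $Y\cdot\nabla u$ and integrating by parts.

**(a) The exponents.** The function $\alpha^{-\alpha}(x_1^2+x_2^2)^{\alpha/2}$ is a stationary solution with $f=0$ [DWW, WZ]. So the exponent $\alpha$, the dimension $n-2$, the rate $r^2$ and the Lorentz exponents are optimal.

Let $q\ge2$ and $n/2<q<q_0$. For every $\gamma\in(2-n/q,\alpha]$, the function $u=|x|^\gamma$ satisfies $|D^2u|+u^{-p}\le C|x|^{\gamma-2}\in L^q(B_2)$. So the Hölder exponent $2-n/q$ is optimal.

**(b) The condition $q>n/2$.** Let $n\ge4$, and let $\{x_i\}$ be dense in $B_2$. Put
$$w=\sum_i2^{-i}\log\log\frac{100}{|x-x_i|},\qquad u=\frac1{1+w}.$$
Then $0\le w\in W^{2,n/2}(B_2)\subset W^{1,n}(B_2)$. So $u\in W^{2,n/2}$, and $u^{-p}\in L^s$ for all $s<\infty$. Thus $u$ is a stationary solution with $f\in L^{n/2}$, and its zero set is dense. Both continuity and Theorem B(iii) fail at $q=n/2$.

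**(c) The power of $\Lambda$.** Let $U''=U^{-p}$ with $U(0)=1$ and $U'(0)=0$. Then $U'^2=\frac2{p-1}(1-U^{1-p})$, so $|U'|\le C$ and $U(s)\approx1+|s|$. Put $U_\ell(s)=\ell^\alpha U(s/\ell)$.

For small $\ell$, the solution $u=U_\ell(x_1)$ has $f=0$ and $\Lambda\approx\ell^{\alpha-1}$. For $r=2\ell$,
$$|\{u\le r^\alpha\}\cap B_1|\approx\ell\approx\Lambda^mr^2 .$$
So the volume estimates fail for $b<m$.

**(d) The threshold $q_*$.** Let $2\le q<q_*$, which forces $n\ge3$. Choose $\gamma\in(2-n/q,\,2-n/q_*)$, so that $\gamma<\alpha$. For small $t$ put $\ell=t^{m(1-\gamma)}\le t$, so that $\ell^{\alpha-1}=t^{\gamma-1}$. Take a cutoff $0\le\chi\le1$ equal to $1$ on $B_2$ and supported in $B_3$, and set
$$u_t=\chi(x/t)\,U_\ell(|x|-t)+\big(1-\chi(x/t)\big)|x|^\gamma,\qquad f_t=\Delta u_t-u_t^{-p}.$$
Each $u_t$ lies in $H^2(B_2)$ and is bounded away from $0$, so it is stationary.

On $B_{2t}$ we have $f_t=(n-1)U_\ell'(|x|-t)/|x|$, so $|f_t|\le Ct^{\gamma-1}/|x|$. On $B_2\setminus B_{2t}$ we have $u_t\approx|x|^\gamma$ and $|D^2u_t|+u_t^{-p}\le C|x|^{\gamma-2}$. Hence $|f_t|\le C|x|^{\gamma-2}\in L^q(B_2)$, and $\Lambda$ stays bounded as $t\to0$.

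However, for $r=2\ell$,
$$r^{-2}\,|\{u_t\le r^\alpha\}\cap B_1|\ge c\,t^{n-1}/\ell=c\,t^{\,n-1-m(1-\gamma)}\to\infty,$$
because $1-\gamma>n/q_*-1=(n-1)/m$. So no volume estimate with a constant depending only on $\Lambda,n,p,q$ holds for $2\le q<q_*$.
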